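\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\gper}{\gamma_\perp}
\newcommand{\gpar}{\gamma_\parallel}
\newcommand{\om}{\omega_m}
\newcommand{\Gopt}{\Gamma_\text{opt}}
\newcommand{\nopt}{\bar{n}_m^\text{opt}}
\newcommand{\nT}{\bar{n}_m^\text{T}}
\newcommand{\nsp}{n_\text{sp}}
\newcommand{\dn}{\delta\hat{n}}
\newcommand{\F}{\hat{\mathcal{F}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Ground-state cooling of a laser mirror by the laser's own field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an incoherently pumped laser can cool its own mirror to the quantum ground state without any coherent drive. We obtain the optical damping rate and the photon number noise of a single-mode two-level laser in closed form, keeping the dynamics of the atomic polarization. When the cavity is tuned above the gain line, the backaction-limited phonon number obeys $\bar n_m(\bar n_m+1)\ge(\gper/\om)^2$, where $\gper$ is the half-width of the gain line and $\om$ is the mechanical frequency. This limit holds for every pump strength, cavity decay rate and stable optomechanical coupling. It is reached asymptotically at low $\om$, and to within a factor $5/4$ at every $\om$. A phonon number below one is then impossible for $\om\le0.70\,\gper$. It is possible for $\om\ge0.76\,\gper$ at any cavity decay rate, even when the mechanical sidebands are unresolved.
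\end{abstract}

\maketitle

Radiation pressure in a driven optical cavity can damp the motion of a mirror \cite{Review} and has been used to prepare mechanical oscillators near their ground state \cite{Teufel,Chan}. In a passive cavity with amplitude decay rate $\kappa$, quantum backaction restricts the phonon number to \cite{Marquardt07,WilsonRae07}
\begin{equation}
\nopt(\nopt+1)\ge\left(\frac{\kappa}{2\om}\right)^2. \label{eq:passive}
\end{equation}
The light in these setups comes from a separate source. Much less is known about cooling when the mirror belongs to the laser itself.

Ge, Faez, Marquardt and T\"ureci studied this problem for a two-level gain medium \cite{Ge}. After eliminating the atomic polarization adiabatically, they found a vanishing optical damping rate and concluded that a free-running laser heats its mirror. They recovered cooling by injecting a coherent seed, with a minimum of about nine phonons in their example. In this Letter we solve their unseeded model without the adiabatic elimination and find that the seed is unnecessary. We first derive the damping rate and the noise at arbitrary pump strength. We then prove a quantum limit for self-cooling, in which the gain linewidth takes over the role of $\kappa$ in \Eq{eq:passive}. Finally we identify operating points that approach this limit and reach the ground state. The negative result of Ref.~\cite{Ge} describes the regime $\om\ll\gper$.

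Several earlier ideas are close to ours. Genes, Ritsch and Vitali showed that inverted atoms can enhance the cooling of a mirror in an externally driven cavity below the laser threshold \cite{Genes}. Salzburger and Ritsch found that lasing atoms cool their own motion when the cavity is tuned above the atomic line \cite{Salzburger}, and a related effect occurs in superradiant lasers \cite{Xu}. Incoherent light can cool a mirror if it is supplied through a second mode or a spectral filter \cite{Mari,Naseem,Wang}. Work on lasers with movable mirrors has concentrated on self-oscillation and instabilities \cite{Yang,Yu}. The noise and linear response of lasers with a slow polarization have been studied without a mechanical element \cite{Kolobov,Bohnet}. To our knowledge, neither ground-state cooling of a mirror by a free-running laser nor the corresponding quantum limit has been established before.

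We use the Hamiltonian of Ref.~\cite{Ge} with $\hbar=1$,
\begin{align}
\hat H&=\omega_r\hat a^\dagger\hat a+\om\hat b^\dagger\hat b+\frac{\omega_a}{2}\hat D+g(\hat a^\dagger\hat P+\hat P^\dagger\hat a)\nonumber\\
&\quad-G\hat x\,(\hat a^\dagger\hat a-\bar n). \label{eq:H}
\end{align}
Here $\hat a$ and $\hat b$ describe the cavity mode and the mirror, $\hat x=\hat b+\hat b^\dagger$, and $\bar n$ is the mean photon number. The polarization $\hat P=\sum_j\hat\sigma_j^-$ and the inversion $\hat D=\sum_j\hat\sigma^z_j$ of the $N_g$ atoms decay at rates $\gper$ and $\gpar$, with $\epsilon\equiv\gpar/2\gper\le1$. The pump alone would produce an inversion $D_0=d_0N_g$, with $d_0\le1$.

As in Ref.~\cite{Ge}, we linearize the quantum Langevin equations about the lasing state. This gives the leading order for $N_g\to\infty$ at fixed $g^2N_g$ and $G^2\bar n$, and all other limits below are taken after this one. We assume no ordering of $\kappa$, $\gper$, $\gpar$ and $\om$.

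It is convenient to define
\begin{equation}
\Gamma=\kappa+\gper,\quad \alpha=\frac{\omega_r-\omega_a}{\Gamma},\quad \Omega=(\kappa-\gper)\alpha,
\end{equation}
and $E=1+\alpha^2$. The laser oscillates at $\omega_L=\omega_r-\kappa\alpha=\omega_a+\gper\alpha$, and its inversion is clamped at $D_{th}=\kappa\gper E/g^2\equiv dN_g$. We measure the pump by $\xi=D_0/D_{th}-1>0$. The squared Rabi frequency of the lasing field is then
\begin{equation}
R\equiv4g^2\bar n=\xi\gpar\gper E.
\end{equation}

A mirror oscillation at frequency $\omega$ changes the photon number by $G\chi(\omega)\hat x$. With $s=-i\omega$ we find (see Appendix \ref{sec:EOM})
\begin{align}
\chi(\omega)&=2\bar n\kappa\alpha\,\frac{(s+2\gper)(s+\gpar)}{Q}, \label{eq:chi}\\
Q&=s(s+\gpar)[(s+\Gamma)^2+\Omega^2]\nonumber\\
&\quad+R(s+\Gamma)(s+2\kappa). \label{eq:Q}
\end{align}
We consider only stable lasers, for which all roots of $Q$ have $\re\,s<0$. Appendix \ref{sec:EOM} verifies stability for each operating point used below. The optical damping rate $\Gopt=2G^2\,\im\chi(\om)$ is
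\begin{equation}
\Gopt=2G^2\bar n\kappa\,\frac{\omega J}{|Q|^2}\bigg|_{\omega=\om}, \label{eq:Gopt}
\end{equation}
where
\begin{align}
J&=4\alpha\big\{(\omega^2+\gpar^2)[\gper(\Gamma^2+\Omega^2)+\kappa\omega^2]+R\rho\big\},\nonumber\\
\rho&=\gpar(\gper^2+2\kappa\gper-\kappa^2)-2\kappa\gper\Gamma\nonumber\\
&\quad+\tfrac12\omega^2(\gper+\gpar-3\kappa). \label{eq:J}
\end{align}

For $\gper\to\infty$ at fixed $\alpha$ and $\xi$, the poles of $\chi$ reduce to the relaxation frequencies of Ref.~\cite{Ge}, and $\chi/\bar n$ vanishes as $1/\gper$. The gain is then independent of frequency, so that the mirror only modulates the phase of the light.

A finite gain linewidth changes this. For small $R$ the cavity and the atoms have two resonances: the lasing one at $\omega_L$, and a damped one of width $\Gamma$ at $\omega_L+\Omega$. Take $\alpha>0$. If $\kappa>\gper$, the damped resonance is cavity-like and lies above the laser line, where it accepts anti-Stokes photons. If $\kappa<\gper$, it is atom-like and lies below the laser line. An inverted atom can then emit into the lasing mode by absorbing a phonon. Both processes cool the mirror.

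To find the final phonon number we need the spectrum $S_{nn}(\omega)=\int dt\,e^{i\omega t}\avg{\dn(t)\dn(0)}$ at $G=0$. Keeping all cavity and atomic noise sources, we can write it as a sum of nonnegative terms (see Appendix \ref{sec:noise}):
\begin{align}
S_{nn}(\pm\omega)&=2\kappa\bar n\,\Sigma_\pm/|Q|^2, \label{eq:Snn}\\
\Sigma_\pm&=|U_\pm|^2+|V_\pm|^2+(1-\epsilon^2)|q|^2+T_\pm+X. \label{eq:Sigma}
\end{align}
Here $q=R(s+\Gamma)$ and
\begin{align}
A_\pm&=(s+\gpar)(s+\Gamma\mp i\Omega),\nonumber\\
U_\pm&=(s+\gper\mp i\gper\alpha)A_\pm+q,\nonumber\\
V_\pm&=\gper(1\mp i\alpha)A_\mp-\epsilon q,\nonumber\\
T_\pm&=\tfrac12\xi\gper^2E\,[(1+\epsilon)|A_\mp|^2+(1-\epsilon)|A_\pm|^2]. \label{eq:amps}
\end{align}
The excess noise $X\ge0$ is given in \Eq{eq:X}. It is even in $\omega$ and vanishes for $d_0=1$. The asymmetry of the spectrum is $\Sigma_+-\Sigma_-=\omega J$, in agreement with \Eq{eq:Gopt}.

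At weak optomechanical coupling the rate equation approach \cite{Marquardt07} gives
\begin{equation}
\bar n_m=\frac{\Gopt\nopt+\Gamma_m\nT}{\Gopt+\Gamma_m},\qquad \nopt=\frac{\Sigma_-}{\om J}, \label{eq:nm}
\end{equation}
where $\Gamma_m$ and $\nT$ are the damping rate and occupation of the mechanical bath, and $\Sigma_-$ and $J$ are evaluated at $\om$. A free-running laser therefore cools its mirror exactly when $J>0$ and $\nT>\nopt$.

Our central result is a lower limit on $\nopt$. Whenever $J>0$,
\begin{equation}
\nopt(\nopt+1)\ge\left(\frac{\gper}{\om}\right)^2\qquad(\alpha>0), \label{eq:limit}
\end{equation}
for all $\kappa$, $\gpar$, $d_0$ and $\xi$. The proof in Appendix \ref{sec:limit} expresses $J$ through products of a cooling amplitude and a heating amplitude from \Eq{eq:amps}, and then applies the Cauchy--Schwarz inequality. For $\om\ll\gper$ the limit corresponds to a minimum temperature $k_BT=\hbar\gper$. Stronger coupling does not help: Appendix \ref{sec:strong} shows that for $\Gamma_m=0$ the full phonon number $\avg{\hat b^\dagger\hat b}$ obeys \Eq{eq:limit} at every $G$ for which the coupled system is stable.

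At $\alpha=0$ there is no damping. For $\alpha<0$, cooling can arise only from gain saturation, through the term $R\rho$ in $J$. In that case \Eq{eq:limit} holds at weak coupling with $\gper$ replaced by $\Theta$, where
\begin{equation}
\frac1\Theta=\frac1{\gper}+\frac{2\kappa}{\Gamma}\left(\frac1{\gper}+\frac2{\gpar}\right)\qquad(\alpha<0). \label{eq:Theta}
\end{equation}
The scale $\Theta$ always exceeds $\gpar/10$, and it tends to $\gper$ for $\kappa\ll\gpar$. Thus at weak coupling the ground state is out of reach for either sign of $\alpha$ if $\om\ll\Theta$, however the laser is pumped.

We now show that the limit (\ref{eq:limit}) can be approached. Consider weak saturation, $R\to0$. This is realized near threshold ($\xi\to0$) for any $\kappa$, and also at fixed $\xi$ for $\gpar\to0$ and $\kappa\le\gper$. With $\nsp=(1+d)/2d$ and $K=\Gamma^2+\Omega^2+\om^2$, \Eq{eq:nm} becomes (see Appendix \ref{sec:noise})
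\begin{equation}
2\nopt+1=\frac{K(\om^2+2\nsp\gper^2E)+4\om^2\gper\alpha\Omega}{2\om(\gper\alpha K+\om^2\Omega)}. \label{eq:weak}
\end{equation}

The cavity decay rate enters only through $K$ and $\Omega$, and at one detuning it drops out. For $\nsp<2$, choose $\alpha>0$ such that $4\gper^2\alpha^2=\om^2+2\nsp\gper^2E$. The numerator of \Eq{eq:weak} is then $4\gper\alpha(\gper\alpha K+\om^2\Omega)$, so that $2\nopt+1=2\gper\alpha/\om$. For an ideal pump near threshold ($\nsp\to1$) this detuning is $\alpha^2=1+\om^2/2\gper^2$, and
\begin{equation}
\nopt(\nopt+1)=\left(\frac{\gper}{\om}\right)^2+\frac14\quad\text{for every }\kappa. \label{eq:anykappa}
\end{equation}
Hence $\nopt<1$ is attainable at any $\kappa$ once $\om>2\gper/\sqrt7$, whereas \Eq{eq:limit} forbids it for $\om\le\gper/\sqrt2$. These two thresholds differ by $7\%$. For $\kappa\gg\om\gg\gper$ we obtain $\nopt\to(\sqrt2-1)/2\simeq0.21$, while the passive limit (\ref{eq:passive}) grows without bound as $\kappa/2\om$.

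The constant $1/4$ can be removed in a good cavity. Setting $\kappa\to0$, $\nsp\to1$ and $\alpha^2=1+\om^2/\gper^2$ in \Eq{eq:weak} gives
\begin{equation}
\nopt(\nopt+1)=\frac{\gper^2}{\om^2}\left[\frac54-\frac{1}{(2+\om^2/\gper^2)^2}\right]. \label{eq:goodcavity}
\end{equation}
The bracket lies between $1$ and $5/4$ and tends to $1$ for $\om\ll\gper$. The constant in \Eq{eq:limit} is therefore optimal, and the bound is within a factor $5/4$ of the true minimum at every frequency.

Self-cooling can also be fast. If we place the damped resonance on a mechanical sideband, $|\Omega|=\om$, and take $\alpha\gg1$, Eqs.~(\ref{eq:Gopt}) and (\ref{eq:weak}) give at weak saturation
\begin{align}
\Gopt&\to\frac{2G^2\bar n\kappa}{|\kappa^2-\gper^2|},\nonumber\\
\nopt&\to\begin{cases}\dfrac{\nsp\gper^2}{\kappa^2-\gper^2},&\kappa>\gper,\\[3mm]
\dfrac{\kappa^2+(\nsp-1)\gper^2}{\gper^2-\kappa^2},&\kappa<\gper.\end{cases} \label{eq:resolved}
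\end{align}
For $\kappa>\gper$ the damping exceeds the best passive value $2G^2\bar n/\kappa$ by the factor $1+\nopt/\nsp$. The seeded laser of Ref.~\cite{Ge}, with effective decay rate $\tilde\kappa$, has the enhancement $\kappa/\tilde\kappa$, and its phonon number can be rewritten as $\nsp(\kappa/\tilde\kappa-1)$. The free-running laser thus achieves the same trade-off between rate and occupation with no seed. For $\kappa,\gpar\ll\gper$, the class of lasers considered in Ref.~\cite{Ge}, we find $\nopt\to(1-d)/2d$, which is below one for $d>1/3$.

Operation near threshold is not essential. Let $\gper\to0$ with $\kappa$, $\alpha$, $\epsilon$, $d_0$ and $\xi$ fixed, which is the superradiant limit. Every term of $\Sigma_\pm$ except $|U_\pm|^2$ is then $O(\gper^2)$, and for $\omega\ne0$
\begin{equation}
S_{nn}(\omega)\to\frac{2\kappa\bar n}{\kappa^2+(\omega-\kappa\alpha)^2}. \label{eq:superradiant}
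\end{equation}
This is the spectrum of a passive cavity driven by an ideal coherent source with red detuning $\kappa\alpha$. A superradiant laser therefore reproduces ideal sideband cooling of its own mirror at any fixed pump level.

Two examples follow by direct substitution into Eqs.~(\ref{eq:Gopt})--(\ref{eq:nm}), both with $d_0=1$ and $\gpar=2\gper$. A laser at twice its threshold with $\kappa=10\gper$, $\alpha=4$ and $\om=36\gper$ has $\nopt=0.035$ and $\Gopt=1.02\times2G^2\bar n/\kappa$. A laser at $1.5$ times its threshold with $\alpha=3$, $\om=5\gper$ and $\kappa\to\infty$ has $\nopt=0.40$ and $\Gopt=0.24\times2G^2\bar n/\kappa$, although its sidebands are completely unresolved. As in passive cooling, the mirror reaches these occupations when $\Gamma_m\nT\ll\Gopt\nopt$.

In summary, a free-running laser can cool its own mirror to the ground state. With the cavity tuned above the gain line, its quantum limit is the passive one with $\kappa$ replaced by $2\gper$, up to a factor of at most $5/4$. The relevant sideband resolution is thus that of the gain line. Our results apply to a single-mode, homogeneously broadened two-level laser in the linearized regime. We have not determined the exact minimum between Eqs.~(\ref{eq:limit}) and (\ref{eq:goodcavity}), or the optimal constant in \Eq{eq:Theta}.

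\appendix

\section{Linear response and stability}
\label{sec:EOM}

Let $\hat\tau_j=-i\hat\sigma_j^-$, $\hat p=g\sum_j\hat\tau_j$ and $\bar z=\kappa(1+i\alpha)$. In the frame rotating at $\omega_L$ the Langevin equations are \cite{Haken,Ge}
\begin{align}
\dot{\hat a}&=-\bar z\hat a+\hat p+iG\hat x\hat a+\F_a,\nonumber\\
\dot{\hat p}&=-\gper(1-i\alpha)\hat p+g^2\hat D\hat a+\F_p,\nonumber\\
\dot{\hat D}&=\gpar(D_0-\hat D)-2(\hat a^\dagger\hat p+\hat p^\dagger\hat a)+\F_D.
\end{align}
We take $\bar a=\sqrt{\bar n}$ real. The lasing state has $\bar p=\bar z\bar a$, $g^2D_{th}=\gper(1-i\alpha)\bar z$ and $4\kappa\bar n=\xi\gpar D_{th}$.

The overall phase of the laser diffuses. We therefore work with $\dn=\bar a(\delta\hat a+\delta\hat a^\dagger)$, $\delta\hat z=(\delta\hat p-\bar z\,\delta\hat a)/\bar a$ and $\delta\hat D$, which are invariant under a global phase shift. Their equations close:
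\begin{align}
s\,\dn&=\hat\zeta+\bar a(\F_a+\F_a^\dagger),\nonumber\\
(m+i\Omega)\,\delta\hat z&=g^2\delta\hat D-iG\bar z\hat x+(\F_p-\bar z\F_a)/\bar a,\nonumber\\
h\,\delta\hat D&=-4\kappa\,\dn-2\hat\zeta+\F_D. \label{eq:lin}
\end{align}
Here $\hat\zeta=\bar n(\delta\hat z+\delta\hat z^\dagger)$, $m=s+\Gamma$ and $h=s+\gpar$. Adjoints are taken before the Fourier transform.

The second equation and its adjoint give
\begin{align}
(m^2+\Omega^2)\hat\zeta&=\tfrac12Rm\,\delta\hat D+2\bar n\kappa\alpha(s+2\gper)G\hat x\nonumber\\
&\quad+\bar a(m-i\Omega)(\F_p-\bar z\F_a)\nonumber\\
&\quad+\bar a(m+i\Omega)(\F_p^\dagger-\bar z^*\F_a^\dagger).
\end{align}
We eliminate $\hat\zeta$ and $\delta\hat D$ with the other two equations, using $m+i\Omega-\bar z=s+\gper-i\gper\alpha$. The result is
\begin{align}
Q\,\dn&=2\bar n\kappa\alpha(s+2\gper)h\,G\hat x+\bar a(U_+\F_a+U_-\F_a^\dagger)\nonumber\\
&\quad+\bar a(A_+\F_p+A_-\F_p^\dagger)+\tfrac12q\F_D. \label{eq:dn}
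\end{align}
The first term is \Eq{eq:chi}. Expanding $2\alpha\,\im[(s+2\gper)hQ^*]$ gives $\omega J$, and hence \Eq{eq:Gopt}.

The quartic $Q=s^4+c_3s^3+c_2s^2+c_1s+c_0$ has positive coefficients. By the Routh--Hurwitz criterion the laser is stable if and only if $\mathcal H\equiv c_1(c_3c_2-c_1)-c_3^2c_0>0$. With $K_0=\Gamma^2+\Omega^2$ and $c_3=2\Gamma+\gpar$,
\begin{align}
\mathcal H&=[\gpar K_0+R(\Gamma+2\kappa)]\nonumber\\
&\quad\times[2\Gamma(K_0+\gpar c_3)+R(\gper+\gpar-\kappa)]\nonumber\\
&\quad-2\kappa\Gamma c_3^2R.
\end{align}
This is positive for small $\xi$. If $\kappa\le\gper+\gpar$, the inequality $K_0+\gpar c_3\ge(\Gamma+\gpar)^2$ gives
\begin{equation}
\mathcal H>2\Gamma R\,[\Gamma^2(\gper+2\gpar-\kappa)+(\Gamma+\kappa)\gpar^2]>0
\end{equation}
at any pump strength. In the superradiant limit, and for $\kappa\to\infty$ with the other parameters fixed, the leading term is $2\kappa\gpar K_0^2>0$. For the example with $\kappa=10\gper$ we have, in units of $\gper$, $\mathcal H=3888\times31992-576\times7480>0$.

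\section{Photon number noise}
\label{sec:noise}

In this appendix and the next we set $\gper=1$, so that $\gpar=2\epsilon$ and $R=2\epsilon\xi E$. The cavity has the jump operator $\sqrt{2\kappa}\,\hat a$. Each atom has the jump operators $\sqrt w\,\hat\tau^\dagger$, $\sqrt{\gamma_s}\,\hat\tau$ and $\sqrt{\gamma_\phi/2}\,\hat\sigma^z$, where
\begin{equation}
w=\epsilon(1+d_0),\quad\gamma_s=\epsilon(1-d_0),\quad\gamma_\phi=1-\epsilon.
\end{equation}
By the generalized Einstein relation \cite{Lax,Haken}, the Langevin force on an operator $\hat Y$ satisfies $\avg{\F_Y(t)\F_Y^\dagger(t')}=\mathcal D\,\delta(t-t')$, with
\begin{equation}
\mathcal D=\sum_L\avg{[\hat Y^\dagger,\hat L]^\dagger[\hat Y^\dagger,\hat L]}
\end{equation}
and the sum running over the jump operators.

The cavity terms of \Eq{eq:dn} contribute $2\kappa\bar n|U_+|^2$ to $|Q|^2S_{nn}(\omega)$. The atomic terms are the force on $\frac12\sqrt R\sum_j\hat Y_j$, where $\hat Y=A_+\hat\tau+A_-\hat\tau^\dagger+C\hat\sigma^z$ and $C=\sqrt R\,m$. The single-atom averages are $\avg{\hat\sigma^z}=d$ and $\bar\tau=\sqrt R\,d(1+i\alpha)/2E$. Pumping, decay and dephasing give, in this order,
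\begin{align}
\mathcal D&=w\,[|A_-|^2+2(1-d)|C|^2-4\re(A_-^*C\bar\tau)]\nonumber\\
&\quad+\gamma_s[|A_+|^2+2(1+d)|C|^2+4\re(A_+C^*\bar\tau)]\nonumber\\
&\quad+\gamma_\phi[(1-d)|A_+|^2+(1+d)|A_-|^2].
\end{align}
Since $N_gR/4=\kappa\bar nE/d$, we have $\Sigma_+=|U_+|^2+E\mathcal D/2d$. Using $d_0-d=\xi d$, this is
\begin{align}
\Sigma_+&=|U_+|^2+\Big[E(\nsp-1)-\frac R4\Big]|A_+|^2\nonumber\\
&\quad+\Big[E\nsp+\frac R4\Big]|A_-|^2+\frac{1-d_0d}{\xi d}|q|^2\nonumber\\
&\quad+\re\big[(1+i\alpha)(\gamma_sA_+q^*-wA_-^*q)\big]. \label{eq:Sraw}
\end{align}

For $d_0=1$ we have $\nsp=1+\xi/2$, and completing the square gives \Eq{eq:Sigma} with $X=0$. For $d_0<1$ the additional terms are
\begin{align}
X&=(1-d_0)\Big\{\frac{E}{2d}(|A_+|^2+|A_-|^2)+\frac{1+d}{\xi d}|q|^2\nonumber\\
&\qquad+\epsilon\,\re\big[(1+i\alpha)(A_+q^*+A_-^*q)\big]\Big\}. \label{eq:X}
\end{align}
Because $1/d\ge1+\xi$ and $\epsilon\le1$, the expression in braces is at least $\frac12\sum_\pm(\sqrt E|A_\pm|-|q|)^2\ge0$. Under $\omega\to-\omega$ we have $q\to q^*$ and $A_\pm\to A_\mp^*$. This leaves $X$ unchanged and turns $\Sigma_+$ into $\Sigma_-$.

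The remaining algebra uses, with $K=\Gamma^2+\Omega^2+\omega^2$,
\begin{gather}
A_++A_-=2hm,\qquad A_+-A_-=-2i\Omega h,\nonumber\\
|A_\pm|^2=|h|^2(K\pm2\omega\Omega),\nonumber\\
m^*h=2\epsilon\Gamma+\omega^2+i\omega(2\epsilon-\Gamma). \label{eq:rel}
\end{gather}
In particular $J=J_0+4\alpha R\rho$, where $J_0=\sum_\pm|A_\pm|^2(2\alpha\pm\omega)$. From the definitions, $T_+-T_-=-2R\omega\Omega|h|^2$ and
\begin{align}
|U_\pm|^2-|V_\mp|^2&=\omega|A_\pm|^2(\omega\pm2\alpha)\nonumber\\
&\quad+2\re\{A_\pm q^*[s+1+\epsilon\mp i(1-\epsilon)\alpha]\}.
\end{align}
Therefore
\begin{align}
\Sigma_+-\Sigma_-&=\omega J_0-2R\omega\Omega|h|^2\nonumber\\
&\quad+4\alpha R\,\im\{m^*h[(\kappa-1)(s+1+\epsilon)\nonumber\\
&\qquad\qquad\qquad+(1-\epsilon)m]\}=\omega J.
\end{align}
The noise calculation thus independently confirms the Kubo relation $S_{nn}(\omega)-S_{nn}(-\omega)=2\,\im\chi(\omega)$.

For $R\to0$ at bounded $\xi$ and $\omega\neq0$, \Eq{eq:Sraw} reduces to
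\begin{align}
\Sigma_\pm/|h|^2&=(K\pm2\omega\Omega)(\omega^2\pm2\omega\alpha+E\nsp)\nonumber\\
&\quad+(K\mp2\omega\Omega)E\nsp. \label{eq:Sweak}
\end{align}
The ratio $(\Sigma_++\Sigma_-)/(\Sigma_+-\Sigma_-)$ at $\omega=\om$ is \Eq{eq:weak}. For $\nsp=1$, \Eq{eq:Sweak} corresponds to the inverted-atom force spectrum of Ref.~\cite{Genes}, continued to threshold and with the drive frequency replaced by $\omega_L$.

\section{Lower bound on the phonon number}
\label{sec:limit}

When $J>0$, \Eq{eq:nm} gives $\nopt(\nopt+1)=\Sigma_+\Sigma_-/(\om J)^2$. Equations (\ref{eq:limit}) and (\ref{eq:Theta}) therefore follow if, at every $\omega$,
\begin{equation}
J\le\sqrt{\Sigma_+\Sigma_-}\times\begin{cases}1,&\alpha>0,\\ 1/\Theta,&\alpha<0.\end{cases} \label{eq:goal}
\end{equation}

We begin by pairing each cavity amplitude with the atomic amplitude of the opposite process. From \Eq{eq:amps},
\begin{align}
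\mp\im(U_\pm V_\mp^*)&=|A_\pm|^2(2\alpha\pm\omega)\nonumber\\
&\quad\pm\im\{A_\pm q^*[\epsilon s+1+\epsilon\pm i(1-\epsilon)\alpha]\}.
\end{align}
Let $J_a=\im(U_-V_+^*)-\im(U_+V_-^*)$ be the sum of these two expressions. By \Eq{eq:rel},
\begin{align}
\frac{J_a-J_0}{2\alpha R}&=\re\{m^*h[(1-\epsilon)m-(\kappa-1)(\epsilon s+1+\epsilon)]\}\nonumber\\
&=2\epsilon(1-\epsilon)(\Gamma^2+\omega^2)-(\kappa-1)\epsilon\omega^2(2\epsilon-\Gamma)\nonumber\\
&\quad-(\kappa-1)(1+\epsilon)(2\epsilon\Gamma+\omega^2).
\end{align}
We compare this with
\begin{align}
\frac{J-J_0}{2\alpha R}&=4\epsilon(1+2\kappa-\kappa^2)-4\kappa\Gamma\nonumber\\
&\quad+\omega^2(1+2\epsilon-3\kappa).
\end{align}
Subtraction yields the exact decomposition $J=J_a+J_b+J_c$, with
\begin{align}
J_b&=-2\alpha\kappa R\,\epsilon(\kappa-1)(4+\omega^2),\nonumber\\
J_c&=-4\alpha\kappa R\,(1-\epsilon^2)(2\Gamma+\omega^2).
\end{align}

The first part satisfies
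\begin{equation}
|J_a|\le|U_+||V_-|+|V_+||U_-|. \label{eq:Ja}
\end{equation}
For the second part we use three inequalities. The Cauchy--Schwarz inequality gives $\sqrt{T_+T_-}\ge\xi E|A_+A_-|$. Next, $|A_+A_-|\ge|\im(A_-A_+^*)|=2\Gamma|\Omega||h|^2$. Finally, $|h|^2=4\epsilon^2+\omega^2\ge\epsilon^2(4+\omega^2)$. Together they give $\sqrt{T_+T_-}\ge R\epsilon\Gamma|\Omega|(4+\omega^2)$, that is,
\begin{equation}
|J_b|\le\frac{2\kappa}{\Gamma}\sqrt{T_+T_-}. \label{eq:Jb}
\end{equation}

Suppose $\alpha>0$. Then $J_c\le0$. If $\kappa\ge1$ we also have $J_b\le0$, and if $\kappa\le1$ the prefactor in \Eq{eq:Jb} is at most one. In both cases
\begin{equation}
J\le|U_+||V_-|+|V_+||U_-|+\sqrt{T_+T_-}\le\sqrt{\Sigma_+\Sigma_-},
\end{equation}
where the last step is the Cauchy--Schwarz inequality applied to \Eq{eq:Sigma}. This proves \Eq{eq:limit}.

For $\alpha<0$ we must also bound $J_c$. We have $2\Gamma+\omega^2=\re[m^*(s+2)]\le|m||h|/\epsilon$, and \Eq{eq:rel} gives $|h|\le(|A_+|+|A_-|)/2\Gamma$. Hence
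\begin{equation}
|J_c|\le\frac{2\kappa(1-\epsilon^2)}{\epsilon\Gamma}\sqrt E\,|q|\,(|A_+|+|A_-|).
\end{equation}
Define $W_\pm=|V_\pm|^2+(1-\epsilon^2)|q|^2$. Expanding $|V_\pm|^2$ shows that $W_\pm\ge(1-\epsilon)(E|A_\mp|^2+|q|^2)$, so that
\begin{equation}
\sqrt{W_+W_-}\ge(1-\epsilon)\sqrt E\,|q|\,(|A_+|+|A_-|).
\end{equation}
With $c=2\kappa(1+\epsilon)/\epsilon\Gamma$ and \Eq{eq:Jb}, we obtain
\begin{align}
|J_b|+|J_c|&\le c\,\big(\sqrt{T_+T_-}+\sqrt{W_+W_-}\big)\nonumber\\
&\le c\sqrt{\Sigma_+\Sigma_-}.
\end{align}
Equation (\ref{eq:Ja}) gives $|J_a|\le\sqrt{\Sigma_+\Sigma_-}$. Since $1+c=1/\Theta$, this completes the proof of \Eq{eq:goal}.

A separate bound for $\alpha<0$ is necessary. Take $\kappa=\xi=d_0=1$, $\alpha=-1$ and $\omega\ll\epsilon\ll1$. This laser is stable, with $\Sigma_\pm\simeq288\epsilon^2$ and $J\simeq64\epsilon$. Its effective temperature $\sqrt{\Sigma_+\Sigma_-}/J\simeq9\gpar/4$ lies far below $\gper$ and is $4.5$ times the bound $\Theta\simeq\gpar/2$.

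\section{Arbitrary optomechanical coupling}
\label{sec:strong}

Let $\alpha>0$ and $\Gamma_m=0$, and assume that the coupled linearized system is stable. With $\hat y=i(\hat b^\dagger-\hat b)$, the mirror obeys $\dot{\hat x}=\om\hat y$ and $\dot{\hat y}=-\om\hat x+2G\dn$. By \Eq{eq:dn}, $\dn=G\chi\hat x+\dn_0$, where $\dn_0$ has the spectrum $S_{nn}$. Thus $\hat x=G\chi_e\dn_0$, with
\begin{equation}
\chi_e(\omega)=\frac{2\om}{\om^2-\omega^2-2\om G^2\chi(\omega)}.
\end{equation}
Writing $t=\omega/\om$ and $S_\pm=S_{nn}(\pm\omega)$, the phonon number follows from $\hat x^2+\hat y^2=4\hat b^\dagger\hat b+2$:
\begin{equation}
2\bar n_m+1=\int_0^\infty\frac{d\omega}{2\pi}\,G^2|\chi_e|^2\,\frac{1+t^2}{2}\,(S_++S_-). \label{eq:int}
\end{equation}

Let $\theta=2\gper/\om$. At frequencies where $S_+>S_-$, \Eq{eq:goal} gives $S_++S_-\ge\sqrt{1+\theta^2/t^2}\,(S_+-S_-)$. The inequalities $\sqrt{(t^2+\theta^2)(1+\theta^2)}\ge t+\theta^2$ and $1+t^2\ge2t$ then imply
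\begin{equation}
\frac{1+t^2}{2}(S_++S_-)\ge\Big(\lambda_1t+\frac{\lambda_2}{t}\Big)(S_+-S_-), \label{eq:point}
\end{equation}
where
\begin{equation}
\lambda_1=\frac{2+\theta^2}{2\sqrt{1+\theta^2}},\qquad\lambda_2=\frac{\theta^2}{2\sqrt{1+\theta^2}}.
\end{equation}
Equation (\ref{eq:point}) holds trivially at all other frequencies. The Kubo relation gives $G^2|\chi_e|^2(S_+-S_-)=2\,\im\chi_e$.

Stability makes $\chi_e$ analytic in the upper half-plane, and $\chi_e\simeq-2\om/\omega^2$ at large $\omega$. The Kramers--Kronig relations therefore yield two sum rules:
\begin{align}
\int_0^\infty\frac{d\omega}{\pi}\,t\,\im\chi_e&=1,\nonumber\\
\int_0^\infty\frac{d\omega}{\pi}\,\frac{\im\chi_e}{t}&=\frac{1}{1-2G^2\chi(0)/\om}\ge1.
\end{align}
The last inequality holds for two reasons. First, $\chi(0)=2\bar n\alpha/\Gamma\xi E$ is positive. Second, stability requires the characteristic polynomial of the coupled system to have a positive constant term, and this term is $Q(0)[\om^2-2\om G^2\chi(0)]$.

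Inserting \Eq{eq:point} into \Eq{eq:int}, we find
\begin{equation}
2\bar n_m+1\ge\lambda_1+\lambda_2=\sqrt{1+4\gper^2/\om^2}.
\end{equation}
This is $\bar n_m(\bar n_m+1)\ge(\gper/\om)^2$, with no expansion in $G$.

\end{document}
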